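# A Polynomial-Time Approximation Scheme for Dynamic Unit-Demand Pricing with Many Buyers and Limited Inventory

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a polynomial-time approximation scheme for the optimal adaptive pricing policy of a seller with $n$ different items, arbitrary inventories, and $T$ sequentially arriving unit-demand buyers with independent item values. The scheme applies to identically distributed buyers, and more generally to a bounded number of demand seasons of comparable length. The numbers of items, units and buyers are unrestricted, and the value distributions are arbitrary discrete distributions. The case $T=1$ is unit-demand pricing, for which Bowers, Garbea, Pountourakis and Taggart recently gave the first PTAS. For many buyers, the best previous guarantees known to us are constant factors. Some restriction on the buyers is necessary: if each may have a different distribution, we show that the problem is APX-hard.

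The main idea is a *price floor*. If an item's stock can be sold quickly at some price, then the seller need not charge less, and the probabilities of the values up to that price are irrelevant. Above the floors, items can be rounded to a constant number of types. This reduces the exponential dynamic program to one of polynomial size.

## 1 Introduction

A seller holds a stock of substitutable goods and faces a stream of buyers. Before each arrival she prices every available good, and the buyer takes his favorite or leaves. Each price affects the chance of a sale, the sales of the other goods, and the stock left for later buyers. Revenue management calls this multi-product dynamic pricing [GvR97], and mechanism design calls it sequential posted pricing for unit-demand buyers [CHMS10]. The optimal policy solves a dynamic program with one state per inventory vector, so it has exponentially many states.

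For one buyer with independent values, a line of work starting with [CHK07, CD11] led to the PTAS of Bowers et al. [BGPT25]. For many buyers, the known policies lose a constant factor unless inventories are large or the distributions are restricted. To our knowledge, no approximation scheme was known even for two identically distributed buyers.

There are two obstacles. First, a single-buyer algorithm cannot simply be run in each period, because it needs the opportunity cost of every item, and these costs come from the exponential dynamic program. Second, the usual way to shrink such a program is to group similar items into types. Here every probability between $1/T$ and $1$ can matter, and values can span arbitrarily many scales. Direct rounding therefore gives an unbounded number of types.

We overcome both obstacles with price floors. Suppose buyers value an item at $f$ or more far more often than is needed to sell its whole stock. A small pool of such items, priced at about $f$, will almost surely sell to a buyer who finds nothing better. The seller can therefore treat $f$ as a guaranteed salvage price, available once per period. Values above the floor are rare relative to the stock, so a constant amount of information describes them. We solve the resulting small dynamic program exactly and use its opportunity costs to set real prices.

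### 1.1 Dynamic Unit-Demand Pricing

**Definition 1.** An instance has $n$ items with inventories $c_i\in\{1,\dots,T\}$, and $T$ buyers who arrive in order. The horizon is divided into $S$ consecutive *seasons*, and season $s$ has $T_s$ buyers. A buyer in season $s$ has value $v_i\sim F_{is}$ for item $i$. All values are independent, across both items and buyers. Each $F_{is}$ is given as a list of nonnegative rational values and their probabilities.

Before each arrival, a *policy* posts a price $p_i\in[0,\infty]$ for each item in stock. Prices may be random and may depend on the past. If $\max_i(v_i-p_i)\ge0$, the buyer purchases one unit of a maximizing item. The supremum of expected revenue over all policies and tie-breaking rules is $\mathrm{OPT}$.

The instance is *$\alpha$-balanced* if $T_s\ge\alpha T$ for every $s$.

Identically distributed buyers correspond to $\alpha=1$.

### 1.2 Main Results

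**Theorem 2.** Fix $\alpha,\epsilon>0$. There is an algorithm that, given an $\alpha$-balanced instance, computes a policy with expected revenue at least $(1-\epsilon)\mathrm{OPT}$ under every tie-breaking rule. It also computes $\mathrm{OPT}$ within a factor $1\pm\epsilon$. The algorithm and the policy run in time polynomial in $T$ and the input size.

The degree of the polynomial grows very quickly with $1/\epsilon$ and $1/\alpha$, and we do not optimize it. The bound on the number of seasons cannot be dropped.

**Theorem 3.** If every buyer may have his own distributions, then for some $\epsilon_0>0$ it is NP-hard to approximate $\mathrm{OPT}$ within a factor $1-\epsilon_0$. This holds even when all inventories are $1$ and all values lie in $\{0,1\}$.

### 1.3 Structure of the Paper

Section 2 reviews earlier work. Section 3 proves Theorem 2, and Section 4 lists its consequences and limits. The appendix proves Theorem 3.

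## 2 Related Work

**Unit-demand Pricing.** For one buyer, Chawla, Hartline and Kleinberg [CHK07] gave a constant approximation, and Cai and Daskalakis [CD11] gave an additive PTAS and multiplicative schemes under tail conditions. Exact optimization is NP-hard [CDPSY14]. The closest work to ours is the multiplicative PTAS of [BGPT25]. We follow it in summarizing the competition among items by constantly many additive statistics and searching over them by dynamic programming. We do not use its utility alignment theorem.

We borrow three further ideas. Discounting prices to protect against rounding appears in [CHK07], where it is credited to Nisan; we apply it to margins. Treating rare high values separately follows [BGN17, KMSSW19]. Rounding items into symmetric classes is used by Kothari et al. [KMSSW19] in their quasi-polynomial scheme for single-buyer lottery pricing.

**Sequential Posted Pricing.** Constant approximations for many unit-demand buyers follow from ex ante relaxations [CHMS10, Ala14]. We use such a relaxation only to fix a scale. Approximation schemes are known for identical units [CEGMM10, SS21], and for certain laminar constraints when each buyer wants one known product [ANSS19]. In those models a buyer does not choose among items. Braun et al. [BBK21] obtain asymptotically optimal welfare under monotone hazard rates.

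**Revenue Management.** Gallego and van Ryzin [GvR94, GvR97] showed that fluid policies are asymptotically optimal as inventories grow. For arbitrary inventories, policies based on linear programs guarantee constants such as $1-1/e$ under stationary demand [MSZ21]. Dynamic pricing of substitutes has also been studied through structural results and heuristics [DKT09, ANX10, SDP26].

**Approximating the Online Optimum.** Papadimitriou et al. [PPSW21] showed that the optimal online policy for Bayesian matching is PSPACE-hard to approximate within some constant. See [BDPSW25] for constant-factor algorithms and [TY26] for recent hardness results. Our reduction has the layout of the one in [PPSW21], but it must avoid the correlation among a buyer's values that their construction uses.

## 3 PTAS for Dynamic Unit-Demand Pricing

We begin with an outline of the three parts of the algorithm.

**Separating scales.** We normalize the revenue per buyer to be of order one, so an additive loss of $O(\epsilon)$ per period is affordable. Items whose units are extremely valuable have little total inventory. Each of them gets its own one-item dynamic program.

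**A surrogate market.** The other items receive price floors, and their inventories are cut into lots of bounded size. We define a surrogate market in which one unit per period can be sold at its floor with certainty. Its state is the number of lots of each type at each stock level.

**Analysis.** The surrogate's value function assigns an opportunity cost to every lot. We show that, in any period and state, the best expected margin over these costs is nearly the same in the real and surrogate markets. Summing over periods bounds both our policy and the optimal one.

Throughout, $1/\epsilon$ is an integer and $\epsilon$ is sufficiently small in terms of $\alpha$. The notation $O(\cdot)$ hides factors depending only on $\alpha$; in particular $S\le 1/\alpha=O(1)$. A *constant* is a number bounded in terms of $\epsilon$ and $\alpha$. We write
$$Q_{is}(p)=\Pr_{v\sim F_{is}}[v\ge p],\qquad w_i=c_i/T,$$
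and we drop the index $s$ when the season is fixed. An item is *wanted* by a buyer if his value is at least its price.

### 3.1 Preprocessing

For each season, solve the following linear program, where $p$ ranges over the support of $F_{is}$:
$$\max_{x\ge0}\ \sum_{i,p}pQ_{is}(p)x_{ip}\quad\text{s.t.}\quad \sum_p x_{ip}\le1,\quad \sum_pQ_{is}(p)x_{ip}\le w_i\ \ (\forall i),\quad \sum_{i,p}Q_{is}(p)x_{ip}\le1 .$$
If all these programs have value zero, then $\mathrm{OPT}=0$. Otherwise, rescale the values so that the largest optimum is $1$.

**Lemma 4.**

(a) $\mathrm{OPT}\ge\alpha T/8$.

(b) In any season, if $0\le y_i\le\min(w_i,Q_i(p_i))$ for all $i$, then $\sum_ip_iy_i\le\max(1,\sum_iy_i)$.

*Proof.* For (a), sell only in a season with optimum $1$. In each period, each item independently proposes price $p$ with probability $x_{ip}/4$, and the proposal is posted if the item is in stock. Fix a period and an item $i$. Its expected number of earlier wanted proposals is at most $c_i/4$, so it is in stock with probability at least $3/4$. With probability at least $3/4$, no other proposal in this period is wanted. These two events are independent of each other and of $i$'s current proposal and value. So each period of the season earns at least $\frac14\cdot\frac9{16}\ge\frac18$.

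For (b), divide $y$ by $\max(1,\sum_i y_i)$. For each $i$ with $y_i>0$, raise $p_i$ to the nearest support point and set $x_{ip_i}=y_i/Q_i(p_i)$. This solution is feasible. ∎

The algorithm tries every $H\in\{\epsilon^{-5},\epsilon^{-10},\dots,\epsilon^{-5/\epsilon}\}$. Given $H$, set
$$V=\frac H\epsilon,\qquad K=\frac H{\epsilon^{5}},\qquad \gamma=\frac\epsilon H,\qquad \eta=\epsilon\gamma,\qquad L=\frac V\eta,\qquad M=\frac L{\gamma^2}.$$
Since $\gamma H=\epsilon$, events of probability $O(\gamma)$ are negligible for prices up to $H$. A *level* is a multiple of $\eta$ in $[0,V]$. We write $\hat v$ for $v$ rounded down to a multiple of $\eta$.

The *unit value* of item $i$ is
$$z_i=\max_{s,p}\ p\cdot\min(w_i,Q_{is}(p))/w_i .$$
The item is *regular* if $z_i\le H$ and *premium* if $z_i\ge K$. Other items are never offered. For a regular item, let $r_{is}=\max_{p\ge K}pQ_{is}(p)$, and let $p^*_{is}\ge K$ attain this maximum.

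**Lemma 5.**

(a) Premium items satisfy $\sum_i w_i\le S/K$. If one exists, then $T\ge K$.

(b) If $i$ is regular and $p>H$, then $Q_{is}(p)<w_i$ and $pQ_{is}(p)\le Hw_i$. In particular, $r_{is}\le Hw_i$.

(c) In each season, regular items satisfy $\sum_iQ_i(V)\le\gamma$ and $\sum_ir_i\le1$.

*Proof.* For (a), consider the premium items whose unit value is attained in a given season, at prices $p_i$. Let $y_i=\min(w_i,Q_i(p_i))$. Then $p_iy_i\ge Kw_i\ge Ky_i$, so Lemma 4(b) forces $\sum y_i<1$. It then gives $K\sum w_i\le1$. Sum over seasons, and note that $w_i\ge1/T$.

Part (b) is immediate from $z_i\le H$. For (c), Lemma 4(b) with $y_i=Q_i(V)$ gives $\sum_i Q_i(V)\le1/V=\gamma$. Applying it again with $y_i=Q_i(p_i^*)\le Q_i(V)$ gives $\sum_i r_i\le1$. ∎

### 3.2 Price Floors

We first find a *market floor* $g_s$ for each season. At this price, a small reserve of items can serve almost every buyer.

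**Lemma 6.** We can compute a constant $\Theta\ge1$, levels $g_s\le1$, and sets $B_s$ of regular items such that, with $B=\bigcup_sB_s$, the following hold in every season $s$.

(a) $\sum_{i\text{ regular}}\min(w_i,Q_{is}(g_s+\eta))\le\Theta$.

(b) $\sum_{i\in B}\big(Q_{is}(g_s+\eta)+r_{is}\big)=O(\gamma)$.

(c) If $g_s>0$, then at all times the items of $B_s$ still in stock satisfy $\sum_iQ_{is}(g_s)\ge1/\gamma$.

*Proof.* For each positive level $a$, let $\kappa_s(a)=\sum_{i\text{ regular}}\min(w_i,Q_{is}(a))$. There are $SL$ such numbers. So for some $\Theta\in\{1,M,\dots,M^{SL}\}$, none of them lies in $(\Theta,M\Theta]$. Let $g_s$ be the largest positive level with $\kappa_s(g_s)>M\Theta$, or $0$ if there is none. Lemma 4(b) gives $g_s\le1$, and (a) follows from the choice of $\Theta$.

For regular $i$, let
$$e_i=\sum_s\big[\min(w_i,Q_{is}(g_s+\eta))+r_{is}\big].$$
By (a) and Lemma 5(c), $\sum_ie_i\le2S\Theta$.

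If $g_s=0$, let $B_s=\emptyset$. Otherwise put $y_i=\min(w_i,Q_{is}(g_s))$, so that $\sum_i y_i>M\Theta$. The items with $e_i>(4S/M)y_i$ contribute at most $M\Theta/2$ to this sum. Add the other items to $B_s$ one at a time until $\sum_{B_s}y_i\ge1+1/\gamma$. Then
$$\sum_{i\in B_s}e_i\le(4S/M)(2+1/\gamma)=O(\gamma).$$
Each chosen item has $e_i<w_i$, so every minimum in $e_i$ is attained by its second argument. This proves (b).

Finally, at most $T$ units are ever sold, so the sold-out items have $\sum y_i\le\sum w_i\le1$. This proves (c). ∎

Items in $B$ are *reserve* items, and the other regular items are *active*. We now give each active item its own floor. For a level $a$, let $\theta(a)=M^{1+(V-a)/\eta}$. Let $a_{is}$ be the largest positive level $a$ with $Q_{is}(a)\ge\theta(a)w_i$, or $0$ if there is none. Define
$$f_{is}=\max(a_{is},g_s),\qquad q_{is}=Q_{is}(f_{is}+\eta),\qquad \Lambda=\theta(0)\,\Theta .$$
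We call $f_{is}$ the *floor* of item $i$. Because $\theta$ drops by a factor $M$ at each level, a value above $a_{is}$ is much less likely than a value at it whenever $a_{is}>0$.

**Lemma 7.** In every season, the active items satisfy the following.

(a) $f_i\le H$, $q_i\le\theta(0)w_i$, and $\sum_iq_i\le\Lambda$.

(b) If $f_i>g$, then $Q_i(f_i)\ge Mw_i$, $q_i\le Q_i(f_i)/M$, and $r_i\le HQ_i(f_i)/M$. These items have $\sum_i w_i\le\Theta$.

*Proof.* Lemma 5(b) gives $a_i\le H$. By the maximality of $a_i$,
$$q_i\le Q_i(a_i+\eta)<\theta(a_i+\eta)w_i=\theta(a_i)w_i/M .$$
Also $q_i\le Q_i(g+\eta)$. Hence $q_i\le\theta(0)\min(w_i,Q_i(g+\eta))$, and Lemma 6(a) gives (a).

If $f_i>g$, then $f_i=a_i>0$, so $Q_i(f_i)\ge\theta(f_i)w_i\ge Mw_i$. The bound on $q_i$ follows from the display, and the bound on $r_i$ from Lemma 5(b). Each such item contributes $w_i$ to the sum in Lemma 6(a). ∎

### 3.3 Probability Estimates

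**Lots.** Let $C=\epsilon^{-3}$ and $D=\epsilon^{-4}$. An active item with $c_i\le D$ forms $k_i=1$ *lot* of $c_i$ units. An active item with $c_i>D$ forms $k_i=\lfloor c_i/C\rfloor\ge(1-\epsilon)c_i/C$ lots of $C$ units each. In both cases $c_i/k_i\le D$ and $k_i\le T$.

In every period, each active item independently draws one of its lots uniformly at random as its *label*. For a lot $j$ of item $i$, define
$$f_{js}=f_{is},\qquad \rho_{js}=r_{is}/k_i,\qquad \mu_{js}(a)=\Pr_{v\sim F_{is}}[\hat v=a]/k_i\quad\text{for levels } f_{is}<a<V.$$

**Types.** Let $\beta=\gamma/\Lambda$. An active item is *big* if $q_{is}>\beta$ in some season. There are at most $S\Lambda/\beta$ big items. A lot of item $i$ is *light* if, in every season,
$$q_{is}/k_i\le\beta/T,\qquad r_{is}/k_i\le\beta/T,\qquad f_{is}=g_s .$$
All other lots are *tracked*; these include all lots of big items. By Lemmas 5(c) and 7, the number of tracked lots is at most
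$$S(\Lambda T/\beta+T/\beta+\Theta T)\le NT,\qquad\text{where } N=3S\Lambda/\beta .$$

Let $u=\gamma/(LNT)$. We round $\mu$ and $\rho$ down to numbers $\hat\mu$ and $\hat\rho$ as follows. For light lots, round to multiples of $u/n$. For tracked lots of items that are not big, round to multiples of $u$. For big items, do not round.

The lots of each big item form one *type*. Any other tracked lot has type $(f_{js},\hat\rho_{js},\hat\mu_{js}(\cdot))_{s\le S}$.

**Lemma 8.** The number of types is constant. In each season, rounding lowers each of $\sum_{j,a}\mu_j(a)$ and $\sum_j\rho_j$ by at most $2\gamma$.

*Proof.* Lemmas 7(a) and 5(b) give $\mu_j(a)\le\theta(0)D/T$ and $\rho_j\le HD/T$. Both bounds are constant multiples of $u$, which proves the first claim. The rounding loss is at most $NT\cdot Lu=\gamma$ on tracked lots and at most $nT\cdot Lu/n\le\gamma$ on light lots. ∎

**Signals.** In the real market, an active item $i$ with label $j$ emits the *signal* $(j,\hat v_i)$ if $f_i<\hat v_i<V$.

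*Surrogate signals* are generated independently in each period. Big items emit signals exactly as in the real market. For every other lot $j$ and level $a$, we flip $\hat\mu_j(a)\,n/u$ independent coins, each of which emits $(j,a)$ with probability $u/n$. Lots of the same type are then interchangeable.

The next lemma is the usual coupling behind Poisson approximation [LC60].

**Lemma 9.** In each period, the real and surrogate signals can be coupled to agree with probability at least $1-3\gamma$.

*Proof.* Consider an item that is not big. Let $y$ and $\hat y$ be the sums of $\mu_j(a)$ and $\hat\mu_j(a)$ over its lots and levels, so $\hat y\le y\le\beta$. In both models the item emits nothing with probability at least $1-y$. In both it emits exactly the signal $(j,a)$ with probability at least $\hat\mu_j(a)(1-\hat y)$. So the total variation distance is at most $y-\hat y+\hat y^2$. Summing over items gives at most $2\gamma+\beta\Lambda=3\gamma$. ∎

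### 3.4 Approximate Objective Function

The last $\lfloor\epsilon T_s\rfloor$ periods of season $s$ are *clearance periods*. The others are *main periods*, which we number $1,\dots,T'$. We define two dynamic programs over the main periods.

**The surrogate market.** The state $\sigma$ lists the remaining stock of every tracked lot. Light lots are always regarded as in stock. A period has three steps.

1. The seller chooses a *plan*. It makes each lot $j$, whether in stock or not, *closed*, *high*, or *medium*. A medium lot has a price $p_j$, which is a level in $(f_j,H]$. The seller collects $\hat\rho_j$ for each high lot in stock, and this uses no inventory.
2. Surrogate signals are drawn. A signal $(j,a)$ is *eligible* if $j$ is medium and $a\ge p_j$. The *winners* are the lots of the eligible signals that maximize $a-p_j$.
3. The seller takes one of three actions. She sells a unit of an in-stock winner $j$ for $p_j$, or salvages a unit of an in-stock tracked lot $j$ for $f_j$, or collects $g$.

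Let $W_t(\sigma)$ be the optimal expected revenue from period $t$ onward, with $W_{T'+1}=0$.

Fix $t$ and $\sigma$. For a tracked lot in stock, let $\Delta_j$ be the decrease in $W_{t+1}(\sigma)$ when one unit of $j$ is removed. For a light lot, let $\Delta_j=0$. Define the *margins*
$$m_j=p_j-\Delta_j,\qquad m_0=\max\Big(g,\ \max_{j\text{ tracked, in stock}}(f_j-\Delta_j)\Big).$$
Let $Y$ be the maximum of $m_0$ and the margins of the in-stock winners. The Bellman equation is
$$\Pi_t(\sigma):=W_t(\sigma)-W_{t+1}(\sigma)=\max_{\text{plans}}\Big\{\sum_{j\text{ high, in stock}}\hat\rho_j+\mathbb E[Y]\Big\}.\tag{1}$$
A plan is *clean* if every high or medium lot is in stock and every medium lot has $m_j>m_0$.

**Lemma 10.** We have $0\le\Delta_j\le2HD$, and hence $0\le Y\le H$. The maximum in (1) is attained by a clean plan.

*Proof.* A seller with an extra unit can imitate a seller without it, so $\Delta_j\ge0$. A seller missing a unit of $j$ can imitate one who has it, collecting $g$ in place of the step that uses this unit. She loses at most $H$ in that step, and at most $T\cdot HD/T$ in high rewards from $j$. So $\Delta_j\le 2HD$.

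Now take any plan and close the lots that violate cleanness. An in-stock winner with margin above $m_0$ remains a winner, and $Y\ge m_0$ always. So $Y$ does not decrease for any realization of the signals. ∎

**Premium items.** For a premium item $i$, let $\tau_i=w_i/\epsilon^2$. Lemma 5(a) gives $\sum_i\tau_i=O(\gamma)$. Let $b_{is}$ be the largest support point of $F_{is}$ with $Q_{is}(b_{is})\ge\tau_i$.

Consider the following one-item problem. In each main period the seller may name a price $p$, and then sells a unit for $p-V$ with probability $Q_{is}(p)$. After the last main period of season $s$, she may *clear* any number of units for $b_{is}$ each.

With $c$ units, let $U_{it}(c)$ be the optimal value just before period $t$. Let $U^+_{it}(c)$ be the optimal value just after period $t$ and before any clearing, so $U^+_{it}\ge U_{i,t+1}$. For $c\ge1$, let $\delta_i=U^+_{it}(c)-U^+_{it}(c-1)$. Then
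$$\pi_{it}(c):=U_{it}(c)-U^+_{it}(c)=\max_p\ Q_{is}(p)\,(p-V-\delta_i)^+ ,\tag{2}$$
and $\pi_{it}(0)=0$. An extra unit can be cleared at the end of the current season, so $\delta_i\ge b_{is}$.

With $\sigma_1$ denoting the initial stock of the tracked lots, the approximate objective is
$$Z=W_1(\sigma_1)+\sum_{i\text{ premium}}U_{i1}(c_i).$$

#### 3.4.1 Lower Bounding PTAS Policies

We now define a real policy. It maintains the stock $\sigma$ of the tracked lots. A light lot is *dead* once it has sold a unit. For each positive level $a$, the policy also keeps a *pool* of at most $P=\lceil T/(\gamma M)\rceil$ units, taken from lots whose floor is $a$. Pools start each season empty, and their contents are discarded when it ends.

In main period $t$, the policy takes an optimal clean plan for $(t,\sigma)$ and posts the following prices. All other items are withheld.

1. **Lots.** Draw labels. An item whose label $j$ is medium gets price $p_j-\gamma m_j$. An item $i$ whose label is high gets price $p_i^*-V$. Items with dead labels are withheld. A sale takes a unit from the labeled lot.

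2. **Fallback.** If $m_0=g$, put $a=g$. If also $g>0$, the *fallback items* are the in-stock items of $B_s$.

   If $m_0>g$, choose a lot $j_0$ attaining $m_0$ and put $a=f_{j_0}>g$. There are two cases.
   - If pool $a$ holds $P$ units, the fallback items are a set of items with units in this pool such that $\sum_iQ_i(a)\in[1/\gamma,2/\gamma]$. If one is bought, the unit comes from the pool and is replaced by a unit of $j_0$.
   - If pool $a$ holds fewer units, there are no fallback items. If the buyer buys nothing, a unit of $j_0$ is *deposited* in the pool.

   Fallback items get price $a-\gamma m_0$, *overriding* any price from step 1.

3. **Premium items.** If item $i$ has $c$ units and $\pi_{it}(c)>0$, it gets price $p-V$, where $p$ attains (2).

The set in step 2 exists. By Lemma 7(b), the items represented in a full pool have $\sum_i Q_i(a)\ge MP/T\ge1/\gamma$, and each term is at most $1$. By the same lemma, the overridden items satisfy
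$$\sum_i q_i\le2\gamma,\qquad \sum_i r_i\le2\epsilon.\tag{3}$$

After the main periods of season $s$, each premium item sets aside the number of units that its one-item problem clears. Only these units are offered in the clearance periods. In each such period, each premium item flips a coin with heads probability $\tau_i/Q_{is}(b_{is})$. On heads, it is offered at $b_{is}$ if a set-aside unit remains. Leftovers are discarded.

**Lemma 11.** For every $H$ and every tie-breaking rule, this policy earns at least $(1-O(\epsilon))Z-O(\epsilon)T$ in expectation.

*Proof.* Fix a main period and its history. A premium price satisfies $p-V>\delta_i\ge b_{is}$, so the item is wanted with probability less than $\tau_i$. Together with Lemma 5(c), this gives
$$\Pr[\text{some premium item is wanted, or some regular item has value at least }V]=O(\gamma).\tag{4}$$

We credit the policy with $a$ for each deposit in pool $a$. Let $\sigma'$ be the next state, and define the *gain*
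$$G_t=(\text{revenue from regular items})+(\text{credit})-\big(W_{t+1}(\sigma)-W_{t+1}(\sigma')\big).$$
Its possible values are:

- $(1-\gamma)m_j$ for a sale from a medium lot $j$;
- $(1-\gamma)m_0$ for a fallback sale;
- $m_0$ for a deposit;
- $p_i^*-V-\Delta_j\ge(1-3\epsilon)p_i^*$ for a sale from a high lot $j$ of item $i$, since $V+2HD\le3\epsilon K$;
- $0$ otherwise.

All are nonnegative. We will show that
$$\mathbb E[G_t]\ge\Pi_t(\sigma)-O(\epsilon).\tag{5}$$

*High lots.* Let $j$ be a high lot of item $i$ that is neither dead nor overridden. With probability $Q_i(p_i^*)/k_i$, the label is $j$ and $v_i\ge p_i^*$. The buyer's utility for $i$ is then at least $V$. Independently, by (4), every other item gives utility less than $V$ with probability $1-O(\gamma)$. So these events contribute at least $(1-O(\epsilon))\rho_j$ to $\mathbb E[G_t]$.

At most $T$ lots are dead, so their $\rho_j$ sum to at most $\beta$. By (3), the overridden ones sum to at most $2\epsilon$. Since $\sum_j\rho_j\le1$, the total contribution is at least $\sum_{j\text{ high}}\hat\rho_j-O(\epsilon)$.

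*Medium lots and the fallback.* Couple the signals as in Lemma 9. Let $\mathcal E$ be the event that all of the following hold:

- the real and surrogate signals agree;
- the event in (4) does not occur;
- no dead lot or overridden item emits a signal;
- if there are fallback items, the largest rounded value among them is exactly $a$.

The third condition fails with probability at most $\beta+2\gamma$. For the fourth, all fallback values are below $a$ with probability at most $e^{-1/\gamma}\le\gamma$. Some fallback value is at least $a+\eta$ with probability $O(\gamma)$, by Lemma 6(b) or (3). Hence $\Pr[\mathcal E]\ge1-O(\gamma)$. Note that $\mathcal E$ is disjoint from the events counted for high lots.

We claim that $G_t\ge Y-2\epsilon$ on $\mathcal E$. On this event no premium item is wanted. No item priced through a high lot is wanted either, because $K-V\ge V$.

Suppose first that there is no eligible signal and no fallback item, so $Y=m_0$. If $m_0=0$, the claim is trivial. Otherwise, either the buyer purchases from a medium lot or a deposit is made. In both cases $G_t\ge(1-\gamma)m_0\ge Y-\epsilon$.

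In the remaining case, call each posted medium or fallback item an *offer*. An offer $l$ has a nominal price $p_l$ and a margin $m_l$, which are $a$ and $m_0$ for a fallback item. Its posted price is $p_l-\gamma m_l$.

If there is an eligible signal, let $j$ be the winner with the largest margin. It is an offer by the definition of $\mathcal E$. Otherwise, let $j$ be a fallback item with rounded value $a$. In both cases $Y=m_j$ and $\hat v_j-p_j\ge0$.

Moreover, $j$ maximizes $\hat v_l-p_l$ over all offers. Indeed, fallback items have $\hat v_l-p_l\le0$, and any medium offer with $\hat v_l\ge p_l$ emits an eligible signal.

Offer $j$ is wanted, so the buyer purchases some offer $l$, and
$$\hat v_l-p_l+\eta+\gamma m_l\ \ge\ v_l-p_l+\gamma m_l\ \ge\ v_j-p_j+\gamma m_j\ \ge\ \hat v_l-p_l+\gamma m_j .$$
The first inequality is rounding, the second is the buyer's choice, and the third is the maximality of $j$. Thus $m_l\ge m_j-\eta/\gamma=Y-\epsilon$, and $G_t=(1-\gamma)m_l\ge Y-2\epsilon$. This proves the claim.

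Since $Y\le H$, the event $\mathcal E$ contributes at least $\mathbb E[Y]-O(\epsilon)$ to $\mathbb E[G_t]$. Adding the contribution of the high lots proves (5).

*Summing over periods.* Let $\sigma_t$ be the state in period $t$. By the definitions of $G_t$ and $\Pi_t$, the total regular revenue plus the total credit equals
$$W_1(\sigma_1)+\sum_t\big(G_t-\Pi_t(\sigma_t)\big).$$
If a pool is ever used, Lemma 7(b) gives $T\ge M$, and so $P\le2T/(\gamma M)$. The total credit is then at most $SLPH\le2S\epsilon T$. By (5), regular items earn at least $W_1(\sigma_1)-O(\epsilon)T$ in expectation.

*Premium items.* Suppose item $i$ is posted at $p-V$. If $v_i\ge p$, its utility is at least $V$. So by (4), it sells with probability $x\ge(1-\epsilon)Q_i(p)$. Therefore
$$x\big((1+2\epsilon)(p-V)-\delta_i\big)\ge(1+2\epsilon)\,x\,(p-V-\delta_i)\ge\pi_{it}(c).$$
Let $h_s$ be the number of units set aside in season $s$. Telescoping (2) gives
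$$(1+2\epsilon)\,\mathbb E[\text{main-period revenue of }i]+\mathbb E\Big[\sum_sh_sb_{is}\Big]\ge U_{i1}(c_i).$$

It remains to show that the set-aside units sell. In a clearance period, say that $i$ is *alone* if it is the only premium item with heads and a value at least its clearance price. This has probability at least $\tau_i/2$, independently across periods. Since $T\ge K$, each season has at least $\epsilon\alpha T/2$ clearance periods. So the number of periods in which $i$ is alone is binomial with mean at least $\alpha c_i/(4\epsilon)$. By Chebyshev's inequality it is at least $c_i$ with probability $1-O(\epsilon)$, and then all $h_s$ units sell. Hence item $i$ earns at least $(1-O(\epsilon))U_{i1}(c_i)$. ∎

#### 3.4.2 Upper Bounding Optimal Policies

**Lemma 12.** For some choice of $H$, we have $Z\ge(1-O(\epsilon))\mathrm{OPT}-O(\epsilon)T$.

*Proof.* Fix a policy and a tie-breaking rule with expected revenue $\mathrm{Rev}\ge(1-\epsilon)\mathrm{OPT}$. We discard a small part of its sales and bound the rest one period at a time.

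*Counted sales.* A sale is *lost* if its price or the unit value of its item lies in $(H,K)$. These intervals are disjoint for the $1/\epsilon$ choices of $H$, so each sale is lost for at most two choices. Fix an $H$ for which lost sales contribute at most $2\epsilon\,\mathrm{Rev}$.

Independently of the run of the policy, draw three things:

- a uniformly random set of $\lfloor\epsilon T_s\rfloor$ *ignored* periods in each season;
- labels for every period;
- a coin for every period, with heads probability $2\epsilon$.

Identify the periods that are not ignored, in order, with the main periods. A sale is *counted* if it is not lost, its period is not ignored, and its coin is tails. For an active item, we also require that earlier counted sales have not exhausted the labeled lot.

Condition on the run of the policy, and consider one sale. Exhaustion is impossible if its item has a single lot. Otherwise it requires $C$ earlier sales of the item with the same label and tails. The number of such sales is binomial with mean at most $c_i(1-2\epsilon)/k_i\le(1-\epsilon)C$. By Chebyshev's inequality, it reaches $C$ with probability at most $1/(\epsilon^2C)=\epsilon$. So counted sales earn at least $(1-6\epsilon)\mathrm{Rev}$ in expectation.

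*One period.* Condition on the ignored set, the history before main period $t$, and the prices $p_i$ posted in that period. Let $\sigma$ and $c'_i$ be the stocks of the tracked lots and premium items after subtracting only counted sales. They determine $\Delta_j$, $m_0$ and $\delta_i$.

The *margin* of a counted sale of item $i$ is $p_i-V-\delta_i$ if $i$ is premium, $p_i$ if $i$ is a reserve item, and $p_i-\Delta_j$ if $i$ is active with label $j$. If there is no counted sale, the margin is zero. We claim that
$$\mathbb E[\text{margin}]\le\Pi_t(\sigma)+\sum_{i\text{ premium}}\pi_{it}(c_i')+O(\epsilon).\tag{6}$$

A premium item sells with probability at most $Q_i(p_i)$, so it contributes at most $\pi_{it}(c_i')$ by (2).

For the regular items, we build a surrogate plan. Let $j$ be an in-stock lot of an offered active item $i$, and put $\bar m_j=p_i-\Delta_j$. If $p_i\ge K$, make $j$ high. If $p_i\le H$ and $\bar m_j>m_0+2\epsilon$, make $j$ medium with price
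$$p_j'=\eta\lfloor(p_i-\gamma\bar m_j)/\eta\rfloor .$$
Close all other lots. A medium lot has
$$p_j'-\Delta_j\ge\bar m_j-\gamma H-\eta\ge\bar m_j-2\epsilon>m_0\ge f_j-\Delta_j.\tag{7}$$
So $f_j<p'_j\le H$, and the plan is valid.

Counted sales at prices of at least $K$ contribute at most $\rho_j$ for each high lot and at most $r_i$ for each reserve item. By Lemmas 8 and 6(b), they total at most $\sum_{j\text{ high}}\hat\rho_j+O(\gamma)$.

Let $X\le H$ be the positive part of the margin if there is a counted sale of a regular item at a price of at most $H$. Let $X=0$ otherwise. Couple the signals as in Lemma 9. With probability $1-O(\gamma)$, the signals agree, all regular values are below $V$, and all reserve values are below $g+\eta$. We show that $Y\ge X-4\epsilon$ on this event.

This is clear if $X\le m_0+2\epsilon$. Otherwise the item sold is not a reserve item, since its price would then be below $g+\eta$. So it is an active item $i$ whose label $j$ is medium, and $X=\bar m_j$. Because $v_i\ge p_i\ge p_j'>f_j$ and $p_j'$ is a level, the item emits an eligible signal. Hence there is a winner $l$, which is the label of some item $i'$. Then
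$$v_{i'}-p_{i'}+\gamma\bar m_l+\eta\ \ge\ \hat v_{i'}-p_l'\ \ge\ \hat v_i-p_j'\ \ge\ v_i-p_i+\gamma\bar m_j-\eta .$$
The outer inequalities are rounding, and the middle one holds because $l$ is a winner. The real buyer chose $i$, so $v_i-p_i\ge v_{i'}-p_{i'}$. It follows that $\bar m_l\ge\bar m_j-2\epsilon$. By (7), $Y\ge\bar m_l-2\epsilon\ge X-4\epsilon$.

Thus $\mathbb E[X]\le\mathbb E[Y]+O(\epsilon)$, and (1) gives (6).

*Summing over periods.* Consider the counted revenue so far, less $V$ for each counted premium sale, plus $W_t(\sigma)+\sum_iU_{it}(c_i')$. This quantity starts at $Z$. By (6) and $U_{i,t+1}\le U^+_{it}$, its expectation grows by at most $O(\epsilon)$ per period. So the expected counted revenue is at most
$$Z+O(\epsilon)T+V\sum_{i\text{ premium}}c_i .$$
By Lemma 5(a), the last term is at most $VST/K=O(\epsilon)T$. ∎

### 3.5 PTAS Description and Approximation Analysis

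For each of the $1/\epsilon$ choices of $H$, the algorithm builds the floors and lots and solves the dynamic programs of Section 3.4. It keeps the choice with the largest $Z$, and returns $Z$ together with the policy of Section 3.4.1.

*Proof of Theorem 2.* Let $\mathrm{ALG}$ be the expected revenue of this policy. Then
$$\mathrm{OPT}\ \ge\ \mathrm{ALG}\ \ge\ (1-O(\epsilon))Z-O(\epsilon)T\ \ge\ (1-O(\epsilon))\mathrm{OPT}-O(\epsilon)T\ \ge\ (1-O(\epsilon))\mathrm{OPT}.$$
The second inequality is Lemma 11, the third is Lemma 12, and the last is Lemma 4(a). The same chain shows that $Z=(1\pm O(\epsilon))\mathrm{OPT}$. Rescaling $\epsilon$ gives the stated guarantees, and Section 3.6 bounds the running time. ∎

### 3.6 Runtime Analysis

The linear programs, the floors, the at most $nT$ lots, and the one-item programs are all computable in polynomial time. It remains to compute $W$.

**States.** Lots of the same type are interchangeable in the surrogate. So $W_t(\sigma)$ depends only on the number of tracked lots with each type and stock level. There are constantly many such pairs, and each count is at most $NT$. The number of states is therefore polynomial.

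**Plans.** We summarize a plan by the following numbers:

- the number of tracked lots with each type, stock level and setting (closed, high, or a given price);
- for each price $p$ and level $a$, the number of level-$a$ coins belonging to light lots priced at $p$;
- the total reward of the high light lots, in units of $u/n$.

These are constantly many integers, each at most a constant times $nT$. The achievable summaries for the light lots can be listed by adding one lot at a time and storing one plan for each summary reached. The summaries for the tracked lots can be listed directly.

**Evaluating a plan.** Classify each signal by its level and by the type (or "light"), stock level and price of its lot. The value of $Y$ depends only on which of these constantly many classes occur. The signals come from constantly many independent sources, namely the big items and the groups of coins in each class. The summary determines the distribution of each source. So $\mathbb E[Y]$ can be computed by enumeration, and the maximum in (1) by trying all summaries.

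There are at most $\Lambda n/u$ coins, so all transition probabilities have a common denominator of polynomial length. The values $W_t(\sigma)$ therefore also have polynomial length. During the sale, the policy looks up an optimal summary, assigns it to the actual lots, and cleans the plan as in Lemma 10.

## 4 Applications

Taking $\alpha=1$ gives the standard stationary model.

**Corollary 13.** Dynamic pricing for any number of i.i.d. unit-demand buyers with independent item values has a PTAS, for arbitrary inventories.

Taking $\alpha=1/T$ makes every buyer his own season.

**Corollary 14.** For any fixed number of unit-demand buyers with arbitrary independent value distributions and a given arrival order, optimal adaptive posted pricing has a PTAS.

When $T=1$, every active item is a single lot and there are no premium items. The policy is then one deterministic price vector, which recovers the PTAS of [BGPT25] for discrete unit-demand pricing.

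Two natural cases are not covered. We do not handle a bounded number of seasons with very different lengths. Also, the fallback relies on the no-purchase option having utility zero, so the theorem does not apply to models with a random outside option, such as multinomial logit.

## Appendix: Pricing for Arbitrary Buyers is APX-hard

We prove Theorem 3. Maximum cut on 3-regular graphs is APX-hard [BK99]. Hence there is a constant $\lambda>0$ such that it is NP-hard to estimate the maximum cut of an $m$-vertex 3-regular graph within $\pm\lambda m$. In this appendix, $O(\cdot)$ hides absolute constants.

**Construction.** Fix a small rational constant $\xi<1/3$. For each vertex $x$, create items $(x,0)$ and $(x,1)$, each with inventory $1$. The buyers arrive in two groups.

- First, for each vertex $x$, a *vertex buyer* values $(x,0)$ and $(x,1)$ at $1$.
- Then, for each edge $xy$ and each $b\in\{0,1\}$, an *edge buyer* values each of $(x,b)$ and $(y,b)$ at $1$ independently with probability $\xi$.

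All other values are $0$.

**Reduction to cuts.** Let $A$ be the set of items left after the vertex buyers. Let $\Gamma_A$ be the random bipartite graph that *links* each edge buyer to the items of $A$ that he values at $1$. The revenue from edge buyers is at most the size of a maximum matching of $\Gamma_A$. Posting price $1$ on every item earns the size of some maximal matching.

Let $\nu(A)$ be the expected size of a maximum matching. Removing an item from $A$ lowers $\nu$ by at most $3\xi<1$, and adding an item does not lower it. Vertex buyer $x$ pays at most $1$, and pays nothing if both of his items remain. Hence $\mathrm{OPT}\le m+\max_A\nu(A)$, where $A$ ranges over the sets with exactly one item per vertex. These sets correspond to cuts. The seller can leave any one of them while earning $m$ from the vertex buyers.

**The value of a cut.** Fix such a set $A$, and let $k$ be its number of uncut edges. There are $3m$ possible links. There are $3m+k$ pairs of possible links sharing an endpoint: three at each item, and one for each uncut edge.

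Let $E_1$, $E_2$ and $E_3$ count the links, adjacent pairs of links, and connected triples of links in $\Gamma_A$. In a component with at most two links, every maximal matching has size equal to the number of links minus the number of adjacent pairs. In a larger component, these two quantities differ by at most a constant times the number of links, because degrees are at most three. Every link of such a component lies in a connected triple. So every maximal matching has size $E_1-E_2\pm O(E_3)$, and its expected size is
$$3\xi m-\xi^2(3m+k)\pm O(\xi^3m).$$

The graph has $3m/2$ edges, so
$$\mathrm{OPT}=\Big(1+3\xi-\tfrac92\xi^2\Big)m+\xi^2\cdot\mathrm{MaxCut}\pm O(\xi^3m).$$
Also $\mathrm{OPT}\le2m$. Choose $\xi$ small compared with $\lambda$, and $\epsilon_0$ small compared with $\lambda\xi^2$. Then a $(1-\epsilon_0)$-approximation of $\mathrm{OPT}$ determines the maximum cut within $\pm\lambda m$. ∎
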